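# Counting and sampling on bipartite expanders with a three-term recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenssen, Keevash and Perkins gave an FPTAS and a polynomial-time sampler for the hard-core model on bipartite $\alpha$-expanders of maximum degree $\Delta$ at fugacity $\lambda>C\Delta^{4/\alpha}$. We give a short proof of this theorem, with $C=9$ and the same running time $(n/\varepsilon)^{O(\log\Delta)}$, that uses no outside results. The cluster expansion and the algorithms for evaluating it are replaced by a recursion with three terms. A single inequality bounds both the error and the cost of truncating this recursion. The same argument proves their theorem on the low-temperature Potts model.

## 1. Introduction

The hard-core model on a graph $G$ at fugacity $\lambda$ gives each independent set $I$ the probability $\mu(I)=\lambda^{|I|}/Z$, where $Z=\sum_I\lambda^{|I|}$. A bipartite graph with sides $X,Y$ is a *bipartite $\alpha$-expander* if $|N(A)|\ge(1+\alpha)|A|$ whenever $A$ lies in one side and contains at most half of that side. Here $N(A)$ is the set of neighbours of $A$.

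**Theorem 1.** *Let $\alpha>0$, $\Delta\ge3$ and $\lambda\ge 9\,(3\Delta)^{2/\alpha}$. Given $\varepsilon\in(0,1)$ and a bipartite $\alpha$-expander with $n\ge2$ vertices and maximum degree at most $\Delta$, one can do the following in time $(n/\varepsilon)^{O(\log\Delta)}$:*

- *deterministically compute $\widehat Z$ with $e^{-\varepsilon}\widehat Z\le Z\le e^{\varepsilon}\widehat Z$;*
- *sample an independent set from a distribution at total variation distance less than $\varepsilon$ from $\mu$.*

Since $3\Delta\le\Delta^2$, this contains the main theorem of Jenssen, Keevash and Perkins [1, Theorem 1], which assumes $\lambda>C\Delta^{4/\alpha}$ for an absolute constant $C$.

### Previous proofs

The proof in [1] approximates $Z$ by the partition functions of two polymer models and truncates their cluster expansions. It relies on five outside ingredients:

1. the Kotecký–Preiss convergence theorem [2];
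2. a bound on the number of connected subgraphs through a vertex;
3. an algorithm for listing clusters of polymers, from Helmuth, Perkins and Regts [3];
4. a vertex-exponential algorithm for the Tutte polynomial [4], used to compute Ursell functions;
5. the polymer sampler of [3].

Chen, Galanis, Goldberg, Perkins, Stewart and Vigoda [5] avoid the cluster expansion by running a Markov chain on polymer configurations, for $\lambda\ge(3\Delta)^{6/\alpha}$. Their algorithms are faster. They need a mixing analysis, a subroutine for sampling single polymers, and simulated annealing. Friedrich, Göbel, Krejca and Pappik [6] use another chain and report the range $\lambda\ge(e\Delta^2/0.8)^{1/\alpha}$. They also report $\lambda>(e^2\Delta^2)^{1/\alpha}$ for a refinement of the calculation in [1]. Blanca, Cannon and Perkins [7] give a perfect sampler for polymer models. These three approaches are randomized and do not give the deterministic half of the theorem.

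Stronger results are known for regular expanders [8, 9]. The 2026 high-fugacity FPTAS of Narang and Perkins [9] still uses the Kotecký–Preiss theorem and the algorithms of [1, 3]. I know of no earlier proof of the full theorem that avoids the cluster expansion.

### What is new

The contribution is the proof, which uses none of the five ingredients and no Markov chain. The new steps are the truncated recursion (2), its analysis through the single inequality (3), and a sampler that needs only the additive estimates this analysis gives.

The proof also gives one constant $C$ for all $\alpha$, as stated in [1]. The argument written there assumes $\lambda>\max\{(2e^3\Delta^4)^{1/\alpha},e^{11/\alpha}\}$. I claim no improvement on the ranges in [6], and I do not treat the results of [1] on random graphs.

Several ideas are borrowed. The splitting into two phases (Lemma 4 and its Potts analogue) is adapted from [1] and is proved here in full. Truncating a recursion for ratios of partition functions is the correlation decay method of Weitz [10] and Bandyopadhyay and Gamarnik [11]. Inductive bounds on such ratios for polymer models go back to Dobrushin [12]. Exploring a component one boundary vertex at a time is standard in percolation and is used for sampling in [7]. Sampling by successive conditional probabilities goes back to [13].

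**Conventions.** Throughout, $\rho=2/3$. We write $A+u$ for $A\cup\{u\}$ and $U-u$ for $U\setminus\{u\}$. Distance between distributions means total variation distance. We count arithmetic operations and biased coin tosses; bit complexity is addressed at the end of Section 3.

## 2. The recursion

Let $d\ge2$. Let $H$ be a graph on an ordered set $V$ of $m$ vertices, with all degrees at most $d-1$. Suppose that $w:2^V\to[0,\infty)$ satisfies:

- **(W1)** $w(\emptyset)=1$, and $w(A\cup B)=w(A)w(B)$ whenever $A,B$ are disjoint and no edge joins them;
- **(W2)** $w(A)\le(9d)^{-|A|}$ for all $A$.

Put $\Xi=\sum_{S\subseteq V}w(S)$ and $\nu(S)=w(S)/\Xi$.

**Proposition 2.** *For every integer $t\ge1$, one can deterministically compute $\widehat\Xi$ with $|\log\widehat\Xi-\log\Xi|\le m\rho^t$, and one can sample a set $S$ within distance $2m^2\rho^t$ of $\nu$. Both algorithms use $(6d)^t\operatorname{poly}(m)$ operations and evaluations of $w$. They evaluate $w$ only on sets of size less than $t$, and every component of $H[S]$ has size less than $t$.*

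For disjoint $A,U\subseteq V$, define
$$
W(A,U)=\sum_{S\subseteq U}w(A\cup S),\qquad R(A,U)=\frac{W(A,U)}{W(\emptyset,U)}.
$$
Think of the vertices of $A$ as present and those of $U$ as undecided. Let $b(A,U)$ be the number of vertices of $U$ with a neighbour in $A$. If $b(A,U)=0$, then $R(A,U)=w(A)$ by (W1).

For any $u\in U$, split both sums in $R(A,U)$ according to whether $u\in S$, and divide both by $W(\emptyset,U-u)$. This gives
$$
R(A,U)=\frac{R(A,U-u)+R(A+u,U-u)}{1+R(\{u\},U-u)}=:\frac{r_0+r_1}{1+r_2}.\tag{1}
$$

We truncate this identity as follows. If $|A|\ge t$, put $R_t(A,U)=0$. If $|A|<t$ and $b(A,U)=0$, put $R_t(A,U)=w(A)$. Otherwise let $u$ be the first vertex of $U$ with a neighbour in $A$, and put
$$
R_t(A,U)=\frac{R_t(A,U-u)+R_t(A+u,U-u)}{1+R_{t-|A|}(\{u\},U-u)}=:\frac{\hat r_0+\hat r_1}{1+\hat r_2}.\tag{2}
$$
The recursion terminates because $U$ shrinks, and all its values are nonnegative.

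### Analysis

Define
$$
\Phi(A,U)=(6d)^{-|A|}\,(1-1/d)^{-b(A,U)}.
$$
Moving a vertex from $U$ to $A$ raises $b$ by at most $d-1$. Since $(1-1/d)^{-(d-1)}<3$, such a move multiplies $\Phi$ by at most $1/(2d)$. As $\Phi(\emptyset,U)=1$, we always have $\Phi\le1$.

Write $\Phi=\Phi(A,U)$, and let $\Phi_0,\Phi_1,\Phi_2$ be the values at the three pairs defining $r_0,r_1,r_2$. We have just seen that $\Phi_1\le\Phi/(2d)$ and $\Phi_2\le1/(2d)$. If $u$ has a neighbour in $A$, then also $\Phi_0=(1-1/d)\Phi$, and therefore
$$
\Phi_0+\Phi_1+\Phi\,\Phi_2\le\Phi.\tag{3}
$$

**Lemma 3.** *For all disjoint $A,U\subseteq V$ and all $t\ge1$:*

*(a) $R(A,U)\le\rho^{|A|}\,\Phi(A,U)$;*

*(b) $|R_t(A,U)-R(A,U)|\le\rho^t\,\Phi(A,U)$;*

*(c) if $|A|\le t$, the recursion tree of $R_t(A,U)$ has at most $(6d)^t\,\Phi(A,U)$ leaves.*

*Proof.* Each part is proved by induction on $|U|$, for all $A$ and $t$ at once. The case $b(A,U)=0$ includes the base case $U=\emptyset$.

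(a) If $b(A,U)=0$, then $R=w(A)\le(9d)^{-|A|}=\rho^{|A|}\Phi$. Otherwise take $u\in U$ with a neighbour in $A$. By (1) and (3),
$$
R\le r_0+r_1\le\rho^{|A|}(\Phi_0+\Phi_1)\le\rho^{|A|}\Phi .
$$

(b) If $|A|\ge t$, this follows from (a). If $|A|<t$ and $b(A,U)=0$, there is no error. Otherwise (1) and (2) give
$$
(1+\hat r_2)(R_t-R)=(\hat r_0-r_0)+(\hat r_1-r_1)-R\,(\hat r_2-r_2).
$$
By induction, (a) and (3),
$$
|R_t-R|\le\rho^t\Phi_0+\rho^t\Phi_1+\rho^{|A|}\Phi\cdot\rho^{t-|A|}\Phi_2\le\rho^t\Phi .
$$

(c) We have $\Phi\ge(6d)^{-|A|}$, which settles the case where the call is itself a leaf. Otherwise $|A|\le t-1$, so the induction hypothesis applies to all three calls in (2). By (3), the number of leaves is at most
$$
(6d)^t\bigl(\Phi_0+\Phi_1+(6d)^{-|A|}\Phi_2\bigr)\le(6d)^t\Phi. \qquad\square
$$

### Proof of Proposition 2

**Counting.** Write $V=\{v_1,\dots,v_m\}$ and $V_i=\{v_1,\dots,v_i\}$. Then
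$$
\Xi=\prod_{i=1}^m\frac{W(\emptyset,V_i)}{W(\emptyset,V_{i-1})}=\prod_{i=1}^m\bigl(1+R(\{v_i\},V_{i-1})\bigr).
$$
Let $\widehat\Xi$ be the same product with $R_t$ in place of $R$. The function $\log(1+x)$ is $1$-Lipschitz on $[0,\infty)$, and $\Phi\le 1$. So Lemma 3(b) gives the error bound, and Lemma 3(c) gives the cost.

**Sampling.** We first describe an exact sampler. It maintains the output $S$, an active part $A\subseteq S$, and the undecided set $U$. Start with $S=A=\emptyset$ and $U=V$, and perform $m$ rounds of the following two steps.

1. If $b(A,U)>0$, let $u$ be the first vertex of $U$ with a neighbour in $A$. Otherwise *reset*: put $A=\emptyset$ and let $u$ be the first vertex of $U$.
2. With probability $p=r_1/(r_0+r_1)$, add $u$ to both $A$ and $S$. In either case remove $u$ from $U$.

No edge ever joins $S\setminus A$ to $A\cup U$. Multiplying $r_0$ and $r_1$ by $w(S\setminus A)W(\emptyset,U-u)$ and using (W1), we get $p=W(S+u,U-u)/W(S,U)$. This is the probability under $\nu$ that $u$ is present, given the earlier decisions. So the output has law $\nu$.

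The actual algorithm replaces $p$ by $\hat p=\hat r_1/(\hat r_0+\hat r_1)$, where $\hat r_0=R_t(A,U-u)$, $\hat r_1=R_t(A+u,U-u)$, and $0/0$ means $0$. Since $\hat p=0$ when $|A+u|\ge t$, it keeps $|A|<t$ throughout. This bounds the components of $H[S]$, and Lemma 3(c) bounds the cost.

To bound the error, note that $(1-\hat p)\hat r_1=\hat p\,\hat r_0$, so
$$
(r_0+r_1)(p-\hat p)=(1-\hat p)(r_1-\hat r_1)-\hat p\,(r_0-\hat r_0).
$$
Lemma 3(b) now gives
$$
|p-\hat p|\le\rho^tM,\qquad\text{where } M=\frac{\Phi_0+\Phi_1}{r_0+r_1}.
$$

Let $M_i$ be the value of $M$ in round $i$ of the *exact* sampler. In a round with a reset, such as the first, $r_0=1$ and so $M\le2$. If round $i+1$ has no reset, then (1) and (3) give $M_{i+1}\le\Phi(A,U)/R(A,U)$, where $(A,U)$ is the pair left by round $i$. Given the rounds before $i$, the expectation of this last ratio is
$$
\sum_{j\in\{0,1\}:\ r_j>0}\frac{r_j}{r_0+r_1}\cdot\frac{\Phi_j}{r_j}\le M_i ,
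$$
with $r_j,\Phi_j$ taken in round $i$. Hence $\mathbb E M_{i+1}\le2+\mathbb E M_i$, and so $\mathbb E M_i\le2i$.

Run both samplers with the same uniform random numbers. The probability that they first disagree in round $i$ is at most $\rho^t\,\mathbb E M_i$. So they disagree with probability at most $\rho^t\sum_{i=1}^m2i\le2m^2\rho^t$. $\square$

## 3. The hard-core model

Let $G$ and $\lambda$ be as in Theorem 1. Call a subset $A$ of one side *good* if $|N(B)|\ge(1+\alpha)|B|$ for all $B\subseteq A$. Every set containing at most half of its side is good. For $A\subseteq X$, put
$$
w(A)=\begin{cases}\lambda^{|A|}(1+\lambda)^{-|N(A)|}&\text{if $A$ is good,}\\ 0&\text{otherwise.}\end{cases}
$$
Let $H$ be the graph on $X$ that joins two vertices when they have a common neighbour in $G$. Its degrees are at most $\Delta(\Delta-1)$, so we may take $d=\Delta^2$.

If $A,B$ are disjoint and no edge of $H$ joins them, then $N(A)\cap N(B)=\emptyset$. Thus neighbourhood sizes add, and $A\cup B$ is good exactly when both $A$ and $B$ are. This gives (W1). Condition (W2) holds because $w(A)\le(1+\lambda)^{-\alpha|A|}\le(9\Delta^2)^{-|A|}$. So Proposition 2 applies. Write $\Xi_X$ and $\nu_X$ for the resulting sum and distribution.

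The independent sets with $I\cap X=A$ are obtained by adding to $A$ any subset of $Y\setminus N(A)$. Their total weight is
$$
\lambda^{|A|}(1+\lambda)^{|Y|-|N(A)|}.\tag{4}
$$
To sample one of them in proportion to its weight, add each vertex of $Y\setminus N(A)$ independently with probability $\lambda/(1+\lambda)$. Call this *completing* $A$.

By (4), $Z_X:=(1+\lambda)^{|Y|}\Xi_X$ is the total weight of the independent sets for which $I\cap X$ is good. Define $\nu_Y$ and $Z_Y$ symmetrically.

**Lemma 4.** *Suppose $|X|,|Y|\ge2$. For every independent set $I$, at least one of $I\cap X$ and $I\cap Y$ is good. Moreover, $Z\le Z_X+Z_Y\le(1+\rho^n)Z$.*

*Proof.* Assume $|X|\ge|Y|$. Put $A=I\cap X$, $B=I\cap Y$ and $k=\lfloor|X|/2\rfloor\ge1$. If $A$ is not good, it has a subset of size $k$. By expansion, this subset has at least $k+1>|Y|/2$ neighbours. The set $B$ avoids them, so $|B|<|Y|/2$ and $B$ is good.

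Hence $Z_X+Z_Y-Z$ is the total weight of those $I$ for which both $A$ and $B$ are good. For such an $I$,
$$
(1+\alpha)|A|+|B|\le|Y|\qquad\text{and}\qquad|A|+(1+\alpha)|B|\le|X|,
$$
so $|I|\le n/(2+\alpha)$. We have $Z\ge\lambda^{|X|}\ge\lambda^{n/2}$ and $\lambda\ge9\cdot9^{2/\alpha}=3^{(4+2\alpha)/\alpha}$. Therefore
$$
0\le\frac{Z_X+Z_Y-Z}{Z}\le\frac{2^n\lambda^{n/(2+\alpha)}}{\lambda^{n/2}}=\bigl(2\lambda^{-\alpha/(4+2\alpha)}\bigr)^n\le\rho^n.\qquad\square
$$

**Proof of Theorem 1.** Let $t$ be the least positive integer with $5n^2\rho^t<\varepsilon$, and put $\delta=\rho^t$. Then $t=O(\log(n/\varepsilon))$.

Suppose first that one side, say $X$, has fewer than $2t$ vertices. List the at most $4^t$ weights (4). Their sum is $Z$. Choosing $A$ in proportion to them and completing it gives an exact sample.

Now suppose that both sides have at least $2t$ vertices. Then $\rho^n\le\delta$. Also, every subset of a side with fewer than $t$ vertices is good, so the algorithms of Proposition 2 never have to test goodness. They run in time $(6\Delta^2)^t\operatorname{poly}(n)=(n/\varepsilon)^{O(\log\Delta)}$.

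To count, compute estimates $\widehat Z_X,\widehat Z_Y$ within a factor $e^{n\delta}$ of $Z_X,Z_Y$. By Lemma 4, $\widehat Z=\widehat Z_X+\widehat Z_Y$ is within a factor $e^{(n+1)\delta}\le e^\varepsilon$ of $Z$.

To sample, consider first an ideal procedure. Choose the side $X$ or $Y$ in proportion to $Z_X$ and $Z_Y$, draw a set from $\nu_X$ or $\nu_Y$ accordingly, and complete it. By Lemma 4, each independent set $I$ is produced with probability at least
$$
\frac{\lambda^{|I|}}{Z_X+Z_Y}\ge\frac{\mu(I)}{1+\delta}.
$$
So the output is within distance $\delta$ of $\mu$. Using $\widehat Z_X,\widehat Z_Y$ to choose the side adds at most $1-e^{-2n\delta}\le2n\delta$ to the distance. Using the sampler of Proposition 2 adds at most $2n^2\delta$. The total is at most $5n^2\delta<\varepsilon$. $\square$

**Bit complexity.** For rational $\lambda$, Lemma 3(c) shows that each estimate is an arithmetic formula of polynomial size with rational inputs. So exact evaluation involves only numbers of polynomial bit length. Coin biases can be rounded to $O(\log(n/\varepsilon))$ bits. An irrational $\lambda$ can be replaced by a rational in $[\lambda,e^{\varepsilon/n}\lambda]$, which changes each $\lambda^{|I|}$ by a factor of at most $e^{\varepsilon}$. These roundings add $O(\varepsilon)$ to the error, which is absorbed by rescaling $\varepsilon$.

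## 4. The Potts model

This section is not needed for Theorem 1. It shows that Proposition 2 also gives the companion theorem of [1].

A graph $G=(V,E)$ is an *$\alpha$-expander* if $|\partial_eA|\ge\alpha|A|$ whenever $|A|\le|V|/2$, where $\partial_eA$ is the set of edges leaving $A$. For a colouring $\sigma:V\to[q]$, let $c(\sigma)$ be the number of bichromatic edges, and put $f(\sigma)=e^{-\beta c(\sigma)}$. The Potts distribution is $\mu=f/Z$, where $Z=\sum_\sigma f(\sigma)$. The partition function in [1] is $e^{\beta|E|}Z$.

**Theorem 5.** *Let $\alpha>0$, $\Delta\ge3$, $q\ge2$ and $e^{\alpha\beta}\ge9q(q+\Delta)$. Then both conclusions of Theorem 1 hold for the Potts model on $\alpha$-expanders of maximum degree at most $\Delta$, with running time $(n/\varepsilon)^{O(\log(q\Delta))}$.*

This contains [1, Theorem 3], whose hypothesis is $e^{\alpha\beta}\ge e^4q^2\Delta^2$.

*Proof.* Now call $A\subseteq V$ *good* if $|\partial_eB|\ge\alpha|B|$ for all $B\subseteq A$. For good $A$, let $w(A)$ be the sum of $f(\sigma)$ over the colourings with $\{v:\sigma(v)\ne q\}=A$. For other $A$, let $w(A)=0$. Take $H=G$ and $d=\Delta+1$.

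Edge boundaries and numbers of bichromatic edges add over disjoint nonadjacent sets, so (W1) holds. Every edge leaving $A$ is bichromatic, so $w(A)\le(qe^{-\alpha\beta})^{|A|}$, which gives (W2).

Let $k(\sigma)$ be the number of colours $j$ for which $\{v:\sigma(v)\ne j\}$ is good. By symmetry of the colours, $q\,\Xi=\sum_\sigma k(\sigma)f(\sigma)$.

If $k(\sigma)=0$, every colour class has fewer than $n/2$ vertices. If $k(\sigma)\ge2$, every colour class lies in a good set. In both cases all colour classes are good, and summing their edge boundaries gives $2c(\sigma)\ge\alpha n$. The constant colourings show that $Z\ge q$, so
$$
\sum_\sigma|k(\sigma)-1|\,f(\sigma)\le q\cdot q^ne^{-\alpha\beta n/2}\le3^{-n}Z .
$$
Thus $|q\,\Xi-Z|\le3^{-n}Z$, and the distribution $kf/(q\,\Xi)$ is within distance $3^{-n}$ of $\mu$.

To sample from $kf/(q\,\Xi)$, draw $S$ from $\nu$ and give colour $q$ to $V\setminus S$. Colour $S$ from $[q-1]$ with probability proportional to $f$; the components of $G[S]$ are independent under this law. Finally, swap colour $q$ with a uniformly random colour in $[q]$.

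Choose $t$ and $\delta$ as in Section 3. If $n<2t$, enumerate all colourings. Otherwise every set of size less than $t$ is good, so each required value of $w$ is an explicit sum of at most $q^t$ terms. Likewise, each component produced by the sampler of Proposition 2 can be coloured by listing at most $q^t$ possibilities. Since $2\cdot3^{-n}\le\delta$, we have $|\log(q\,\widehat\Xi)-\log Z|\le(n+1)\delta<\varepsilon$, and the sampling error is at most $(2n^2+1)\delta<\varepsilon$. The running time is $(q\Delta)^{O(t)}\operatorname{poly}(n)$. $\square$

## References

[1] M. Jenssen, P. Keevash, W. Perkins. Algorithms for #BIS-hard problems on expander graphs. *SIAM J. Comput.* 49 (2020), 681–710. arXiv:1807.04804. Numbering follows the version of March 2020.

[2] R. Kotecký, D. Preiss. Cluster expansion for abstract polymer models. *Comm. Math. Phys.* 103 (1986), 491–498.

[3] T. Helmuth, W. Perkins, G. Regts. Algorithmic Pirogov–Sinai theory. *Probab. Theory Related Fields* 176 (2020). arXiv:1806.11548.

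[4] A. Björklund, T. Husfeldt, P. Kaski, M. Koivisto. Computing the Tutte polynomial in vertex-exponential time. *FOCS* 2008.

[5] Z. Chen, A. Galanis, L. A. Goldberg, W. Perkins, J. Stewart, E. Vigoda. Fast algorithms at low temperatures via Markov chains. *Random Structures Algorithms* 58 (2021). arXiv:1901.06653.

[6] T. Friedrich, A. Göbel, M. S. Krejca, M. Pappik. Polymer dynamics via cliques: new conditions for approximations. arXiv:2007.08293.

[7] A. Blanca, S. Cannon, W. Perkins. Fast and perfect sampling of subgraphs and polymer systems. arXiv:2202.05907.

[8] M. Jenssen, W. Perkins, A. Potukuchi. Approximately counting independent sets in bipartite graphs via graph containers. *Random Structures Algorithms* 63 (2023), 215–241.

[9] I. Narang, W. Perkins. The hard-core model on bipartite spectral expanders: counting and sampling at all fugacities. arXiv:2608.03848 (2026).

[10] D. Weitz. Counting independent sets up to the tree threshold. *STOC* 2006.

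[11] A. Bandyopadhyay, D. Gamarnik. Counting without sampling: asymptotics of the log-partition function for certain statistical physics models. *Random Structures Algorithms* 33 (2008).

[12] R. L. Dobrushin. Estimates of semi-invariants for the Ising model at low temperatures. *Amer. Math. Soc. Transl. Ser. 2* 177 (1996).

[13] M. Jerrum, L. Valiant, V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theoret. Comput. Sci.* 43 (1986), 169–188.
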